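\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\C{{\bf C}}
\def\R{{\bf R}}
\def\Q{{\bf Q}}
\def\P{{\bf P}}
\def\cE{{\cal E}}
\def\cF{{\cal F}}
\def\cG{{\cal G}}
\def\cH{{\cal H}}
\def\cK{{\cal K}}
\def\cN{{\cal N}}
\def\cO{{\cal O}}
\def\cS{{\cal S}}
\def\cT{{\cal T}}
\def\pl{\partial}
\def\ep{\varepsilon}
\def\ka{\kappa}
\def\ord{{\rm ord}}
\def\gr{{\rm gr}}
\def\Spec{{\rm Spec}\,}
\def\Proj{{\rm Proj}\,}

\begin{document}

\title{The Greatest Ricci Lower Bound of a Complete Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

Let $X\subseteq\P^N$ be a smooth complete intersection of dimension $n\geq 2$, cut out by forms $f_1,\dots,f_c$ of degrees $d_j\geq 2$. Put
$$
e\ =\ \sum_{j=1}^c(d_j-1),\qquad r\ =\ n+1-e .
$$
Then $K_X^{-1}=O(r)$. If $r\leq 0$, the theorems of Aubin and Yau provide a K\"ahler-Einstein metric on $X$. If $r>0$, it is conjectured that there is still such a metric for every smooth $X$ (see \cite{CDG}).

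\medskip

Lu \cite{Lu} computed the Futaki invariant of a normal complete intersection, and Phong and Sturm \cite{PS} used the Deligne pairing to study the Mabuchi energy along the orbits of $SL(N+1)$. These computations concern degenerations which take place inside $\P^N$, where one can appeal to the geometric invariant theory of the equations, as in Benoist \cite{Be}. A general degeneration of $X$ does not stay in $\P^N$, and its central fiber need not be a complete intersection.

\medskip

The conjecture is known for the general member of each family, by Campo, DeVleming and Duarte Guerreiro \cite{CDG}. Most results which cover every smooth member are for hypersurfaces. These include the cases of small index, due to Fujita \cite{Fu} and Abban and Zhuang \cite{AZ1}, \cite{AZ2}, and the cases $d\leq 4$ and $n\leq 2d$, for which we refer to K.~Liu and H.~Xu \cite{LX} and the work on cubics cited there. In higher codimension one has intersections of two quadrics, Zhuang's theorem \cite{Zh} for $r=1$ and $n\geq 10c$, and some further special classes (see \cite{CDG}).

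\medskip

The distance from a Fano manifold to a K\"ahler-Einstein metric is measured by its greatest Ricci lower bound
$$
R(X)\ =\ \sup\{t\leq 1:\ Ric(\omega)\geq t\,\omega\ \hbox{for some K\"ahler form}\ \omega\in c_1(X)\},
$$
which is also the time up to which Aubin's continuity method can be solved \cite{Sz}. The conjecture predicts that $R(X)=1$. The general estimate of \cite{AZ1} gives $R(X)\geq\min\{1,(n+1)/(rd_1\cdots d_c)\}$, and for fixed degrees this bound tends to $1/(d_1\cdots d_c)$ as $n\to\infty$.

\medskip

Our main result (Theorem 1) is that every smooth Fano complete intersection satisfies
\begin{equation}\label{main}
R(X)\ \geq\ 1-\Big({3e\over r}\Big)^2 .
\end{equation}
There is no genericity assumption, and the constant is independent of the dimension, the codimension and the degrees. Thus the predicted value is correct up to an error of second order in $e/r$. This falls short of the conjecture: we do not prove that $X$ is K-semistable, and (\ref{main}) has content only when $r>3e$. The idea is to lift the optimal degeneration of $X$ to a degeneration of the ambient space $\C^{N+1}$, and to test it against valuations built from the limits of the constant vector fields.

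\medskip

The paper is organized as follows. In \S 2.1 we state Theorem 1, together with Theorem 2, which bounds the instability of $X$ by the fiber dimension of the hyperplane map of its optimal degeneration. The results which we quote are collected in \S 2.2 and \S 2.3. Section 3 constructs the lift (Theorem 3). It is semistable with respect to a boundary whose coefficients are twisted versions of the numbers $q_k$ in \S 4.3 of \cite{PS}. Section 4 studies the limits of the constant vector fields. The smoothness of $X$ is used there to bound a log canonical threshold (Theorem 4), and Theorem 2 follows. In Section 5 we estimate the fiber dimension (Theorem 5) and prove Theorem 1.

\section{The optimal degeneration.}

\subsection{Statement.}

Let $\delta=\delta(X)$ be the stability threshold of $X$. By \cite{BBJ} and \cite{CRZ} we have $R(X)=\min\{1,\delta\}$.

\medskip

{\bf Theorem 1.} {\it Let $X$ be a smooth Fano complete intersection of degrees $d_1,\dots,d_c\geq 2$, and let $e$ and $r$ be as above. Then}
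$$
\delta(X)\ \geq\ 1-\Big({3e\over r}\Big)^2 .
$$

Write $\nu_\omega$ for the Mabuchi K-energy in $c_1(X)$, and $I_\omega,J_\omega$ for Aubin's functionals. The characterization of $R(X)$ in \cite{Sz} gives the following.

\medskip

{\bf Corollary 1.} {\it Let $0\leq t<1-(3e/r)^2$. For every K\"ahler form $\omega\in c_1(X)$, the equation
$$
Ric(\omega_\phi)\ =\ t\,\omega_\phi+(1-t)\,\omega
$$
has a solution, and $\nu_\omega+(1-t)(I_\omega-J_\omega)$ is bounded below on the space of all K\"ahler potentials.}

\medskip

There is nothing to prove if $\delta\geq 1$. From now on we assume that $\delta<1$, and we set
\begin{equation}\label{constants}
\ep=(1-\delta)r,\qquad \ka={\delta r\over n+1},\qquad\hbox{so that}\qquad (n+1)(1-\ka)=e+\ep .
\end{equation}
In particular $0<\ka<1$. Let $P=\C[x_0,\dots,x_N]$ and $R=P/(f_1,\dots,f_c)$. By \cite{LXZ} and \cite{BLZ}, the number $\delta$ is rational and is computed by a divisorial valuation $v$, which induces a special degeneration of $X$ to
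$$
X_0\ =\ \Proj\bar R,\qquad \bar R\ =\ \gr_vR .
$$
We fix such a $v$. The ring $\bar R$ has two gradings. We call the one inherited from $R$ the {\it degree}, and the one given by $v$ the {\it weight}. The elements of degree one define the {\it hyperplane map} $X_0\dashrightarrow\P^N$. We denote by $\ell$ the dimension of its general fiber over its image.

\medskip

{\bf Theorem 2.} {\it With this notation,}
$$
\ep\ \leq\ (1-\ka)(\ell+1)\qquad\hbox{\it and}\qquad \ep\ <\ c .
$$

\subsection{Filtrations of a cone.}

By a {\it cone} we mean $Y=\Spec B$, where $B=\bigoplus_{p\geq 0}B_p$ is a finitely generated graded domain with $B_0=\C$ and $B_1\neq 0$, and $Y$ is Gorenstein and klt. In particular $B$ is normal and Cohen-Macaulay. Let $D=\dim Y$ and $h_p=\dim B_p$, so that $h_p$ is asymptotic to a positive multiple of $p^{D-1}$.

We regard a linearly bounded multiplicative filtration $\cF$ of $B$ as an order function on nonzero homogeneous elements. Let $w_p$ be the maximum of $\sum_i\cF(\varphi_i)$ over all bases $\{\varphi_i\}$ of $B_p$. Define
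$$
\Sigma(\cF)\ =\ D\,\lim_{p\to\infty}{w_p\over p\,h_p}.
$$
This is $D$ times the usual $S$-invariant. If $\pl$ is a derivation of negative degree, it is locally nilpotent, and we write $\deg_\pl\varphi$ for the largest $j$ with $\pl^j\varphi\neq 0$.

\medskip

{\bf Lemma 1.} {\it a) If $\cF\geq\cG+\cH$ as functions, then $\Sigma(\cF)\geq\Sigma(\cG)+\Sigma(\cH)$.

b) If $I$ is an ideal of height $b$ generated in degree one, then $\Sigma(\ord_I)\geq b$.

c) If $\pl$ has degree $-1$, then $\Sigma(-\deg_\pl)\geq -1$.}

\medskip

{\it Proof.} For a), evaluate $\cF$ on a basis of $B_p$ adapted to both $\cG$ and $\cH$.

For b), choose a regular sequence $\xi_1,\dots,\xi_b$ of elements of degree one in $I$. The associated graded ring of the ideal $(\xi)$ is a polynomial ring in $\xi_1,\dots,\xi_b$ over $B/(\xi)$. Each variable contributes $\sum_{j\geq 1}h_{p-j}\sim ph_p/D$ to the total weight. Hence $\Sigma(\ord_I)\geq\Sigma(\ord_{(\xi)})=b$.

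For c), the total weight of $-\deg_\pl$ on $B_p$ is $-\sum_{j\geq1}\dim\pl^jB_p$, which is at least $-\sum_{j\geq 1}h_{p-j}$. This proves the lemma.

\medskip

Let $\sigma$ be a homogeneous generator of the canonical module of $Y$. A {\it test valuation} is a $\C^\times$-invariant valuation $\zeta=a\cdot\ord_E$ of $\C(Y)$, where $a\in\Q_{>0}$ and $E$ is a prime divisor on a normal birational model. It need not have a center on $Y$. We put
$$
A(\zeta)\ =\ a(1+\ord_E\sigma).
$$
This is the log discrepancy when $\zeta$ has a center. The degree is itself a test valuation.

Let $\Delta=\sum a_i\,{\rm div}(g_i)$, with $g_i$ homogeneous and $a_i\in\Q_{\geq 0}$, and put $\zeta(\Delta)=\sum a_i\zeta(g_i)$. We say that the klt pair $(Y,\Delta)$ is {\it semistable of slope $\ka$} if
\begin{equation}\label{ss}
A(\zeta)-\zeta(\Delta)\ \geq\ \ka\,\Sigma(\zeta)
\end{equation}
for all test valuations $\zeta$, with equality for the degree. Adding a multiple of the degree to $\zeta$ changes the two sides of (\ref{ss}) by the same amount. Hence (\ref{ss}) is the valuative criterion of Fujita and Li for the K-semistability of the log Fano quotient of $(Y,\Delta)$ by $\C^\times$ (see \cite{Xu}).

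\subsection{Twisted semistability.}

We shall use the following known results.

\medskip

(A) By \cite[Theorem 1.8]{LXZ}, if $M$ is sufficiently divisible, $g\in R_M$ is general and $\Gamma={1\over M}{\rm div}(g)$, then $(X,\ep\Gamma)$ is K-semistable. We may assume that $v(g)=0$. Then $v$ induces a special degeneration of this pair with vanishing Futaki invariant, and its central fiber $(X_0,\ep\Gamma_0)$ is K-semistable (\cite{BLZ}, \cite[Lemma 3.1]{LWX}). Thus $Y_0=\Spec\bar R$ is a cone, and $(Y_0,\ep\Gamma_0)$ is semistable of slope $\ka$. The Gorenstein property is preserved by special degenerations; see \cite[\S 2]{XZ}.

\medskip

(B) If $(Y,\Delta)$ is semistable of slope $\ka$, and $F$ is a new variable of degree $d\geq\ka$, then
$$
\Big(Y\times\C,\ \Delta\times\C+\big(1-{\ka\over d}\big){\rm div}(F)\Big)
$$
is semistable of slope $\ka$. This is the K-semistability of a projective cone \cite[Proposition 2.11]{LZ}.

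\medskip

(C) K-semistability is open in $\Q$-Gorenstein families of log Fano pairs \cite{BLX}.

\medskip

(D) The canonical extension of the orbifold tangent sheaf of a K-semistable log Fano pair is slope semistable. For arbitrary rational coefficients this is Guenancia's theorem in the appendix to \cite{XZ}, which extends \cite{DGP} and \cite{Da}.

\medskip

We restate (D) in the form that we need. Let $\cT$ be the reflexive sheaf on $X_0$ of vector fields of degree zero on $Y_0$. It is the canonical extension of $T_{X_0}$, of rank $n+1$ and determinant $O(r)$. Normalize slopes so that $O(1)$ has slope one. On an adapted cover, the sheaf in (D) for the pair $(X_0,\ep\Gamma_0)$ lies between the pull-backs of $\cT(-\log\Gamma_0)$ and $\cT$, and its slope is $(r-\ep)/(n+1)=\ka$. Therefore
\begin{equation}\label{slopes}
\mu_{\max}\big(\cT(-\log\Gamma_0)\big)\ \leq\ \ka,\qquad \mu_{\min}(\cT)\ \geq\ \ka .
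\end{equation}
In characteristic zero, the same bounds hold for the $j$-th reflexive tensor, symmetric and exterior powers, with $j\ka$ in place of $\ka$.

\section{Lifting the degeneration to the ambient space.}

Choose homogeneous elements $z_1,\dots,z_k\in P$ whose images in $R$ have initial forms generating $\bar R$. Let $w_i\geq 0$ be their weights. We keep the images in $R$ fixed, but we allow the lifts $z_i$ to vary. There is a surjection
$$
\cS=\C[Z_1,\dots,Z_k,F_1,\dots,F_c]\longrightarrow P,\qquad Z_i\mapsto z_i,\quad F_j\mapsto f_j .
$$
Given $t\in\R_{>0}^c$, assign the weight $w_i$ to $Z_i$ and the weight $t_j$ to $F_j$. Let $u$ be the quotient filtration on $P$, and let $B=\gr_uP$. We continue to write $F_j$ for the image of $F_j$ in $B$. The filtration induced by $u$ on $R$ is $v$, so there is a surjection
\begin{equation}\label{surj}
B/(F_1,\dots,F_c)\longrightarrow\bar R .
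\end{equation}
We call $t$ {\it admissible} if (\ref{surj}) is an isomorphism for some choice of the lifts. Put
$$
\tau_0\ =\ \max_i\ w_i/\deg z_i\ >\ 0 .
$$
We write $g$ also for the initial form in $B$ of a lift of $g$, and $\Gamma$ for ${1\over M}$ times its divisor. This initial form has weight zero.

\medskip

{\bf Theorem 3.} {\it One can choose $t$ and the lifts so that (\ref{surj}) is an isomorphism and the following hold.

a) $Y=\Spec B$ is a cone of dimension $N+1$, and $F=(F_1,\dots,F_c):Y\to\C^c$ is flat with central fiber $Y_0$.

b) Let $q_j=1-\ka/d_j$. Every test valuation $\zeta$ of $Y$ satisfies
\begin{equation}\label{key}
A(\zeta)-\sum_{j=1}^cq_j\,\zeta(F_j)-\ep\,\zeta(\Gamma)\ \geq\ \ka\,\Sigma(\zeta).
\end{equation}

c) If $t_j\geq\tau_0$, there is no derivation $\xi$ of $B$, of degree $-d_j$ and weight $-t_j$, such that $\xi F_i=\delta_{ij}$ for all $i$.}

\medskip

{\it Proof.} We first describe the admissible set. Let $g_\alpha$ be finitely many bihomogeneous generators of the kernel of $\C[Z]\to\bar R$. The map (\ref{surj}) is injective if and only if, for each $\alpha$, the kernel of $\cS\to P$ contains a homogeneous element
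$$
G_\alpha\ =\ g_\alpha+g'_\alpha+g''_\alpha ,
$$
where $g'_\alpha\in\C[Z]$ has weight greater than that of $g_\alpha$, and $g''_\alpha\in(F)$ has weight at least that of $g_\alpha$.

Apart from the condition on the weight of $g''_\alpha$, such elements always exist. That condition is a finite system of closed linear inequalities in $t$, and it holds when all the $t_j$ are large. The system depends only on which monomials occur in the $g''_\alpha$, and there are finitely many possibilities for these. Hence the admissible set is nonempty and closed in $\R^c_{>0}$.

Choose an admissible $t$ which minimizes $\sum t_j$, subject to $t_j\geq\tau_0/2$ for all $j$, together with corresponding lifts.

\medskip

The rings $B$ and $B/(F)$ have the Hilbert series of $P$ and $R$ respectively. It follows that $F_1,\dots,F_c$ is a regular sequence \cite{St}. Thus $F$ is flat, and the associated graded ring of the $(F)$-adic filtration is $\bar R[F_1,\dots,F_c]$. Consequently $Y$ degenerates $\C^\times$-equivariantly to $Y_0\times\C^c$. So $B$ is a normal Gorenstein domain, and $Y$ is klt by inversion of adjunction. This proves a).

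In this degeneration the boundary $\ep\Gamma+\sum q_j\,{\rm div}(F_j)$ specializes to $\ep\Gamma_0\times\C^c+\sum q_j\,{\rm div}(F_j)$. The limit is semistable of slope $\ka$, by (A) and $c$ applications of (B). Now (C) gives b).

\medskip

Suppose that $\xi$ is as in c). It is locally nilpotent and $\xi F_j=1$, so $B=B^\xi[F_j]$, where $B^\xi=\ker\xi$ maps isomorphically to $B/(F_j)$. After adding multiples of $f_j$ to the $z_i$, we may assume that their initial forms lie in $B^\xi$. This does not change $u$, since the new initial forms have the same weights as the old ones and, together with $F$, they still generate $B$.

The kernel of $\cS\to B$ is now generated by finitely many bihomogeneous polynomials which do not involve $F_j$. Each is the initial form of an element of the kernel of $\cS\to P$, whose remaining terms have strictly greater weight. These initial forms do not change when $t_j$ is decreased slightly. By comparing Hilbert functions, neither does the initial ideal. So the new $t$ is admissible. Since $t_j\geq\tau_0>\tau_0/2$, this contradicts the choice of $t$, and Theorem 3 is proved.

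\medskip

{\it Remark.} If we put $\delta=1$ in the definition of $q_j$, we obtain $1-r/(d_j(n+1))$. These are the exponents in the expression of Phong and Sturm for the Deligne pairing which carries the K-energy \cite[\S 4.3]{PS}.

\section{The limits of the constant vector fields.}

\subsection{The rank of the limit.}

We fix $u$ and $Y$ as in Theorem 3. Let $\tau$ be the least number such that
$$
u(\pl\varphi)\ \geq\ u(\varphi)-\tau
$$
for all $\varphi\in P$ and all constant vector fields $\pl$ on $\C^{N+1}$. By the Leibniz rule it suffices to check this on the $z_i$ and the $f_j$. So $\tau$ exists, and equality holds for some $\pl$ and $\varphi$. Differentiating $z_i$ until we reach a nonzero constant, we find that $\tau\geq\tau_0$.

Each constant vector field induces a derivation of $B$ of degree $-1$ and weight $-\tau$. Let $V$ be the space of these derivations. It is nonzero, and its elements commute and are locally nilpotent. They preserve $\sigma$, since the canonical module has no element of smaller degree. Let $\rho\geq 1$ be the dimension of their span at a general point of $Y$.

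\medskip

Let $Z\subset X$ be the center of $v$, and let $C\subseteq B$ be the subring of weight zero. Since all the $t_j$ are positive, $C$ is also the weight zero part of $\bar R$, that is, the homogeneous coordinate ring of $Z$. It is generated in degree one and it contains $g$. It is annihilated by $V$, because $B$ has no negative weights. Put
$$
I\ =\ C_1B,\qquad U\ =\ Y\setminus\{I=0\}.
$$

As $X$ is smooth along $Z$, some partial derivative of $f_j$ does not vanish identically on $Z$, and so has $u=0$. Thus $t_j\leq\tau$ for all $j$. Let
$$
J=\{j:\ t_j=\tau\},\qquad m=|J| .
$$
If $j\notin J$, then $V$ annihilates $F_j$, again because there are no negative weights. If $j\in J$ and $\pl\in V$, then $\pl F_j$ is the restriction to $Z$ of the corresponding derivative of $f_j$. In particular
\begin{equation}\label{polar}
\pl F_j\ \in\ C_{d_j-1}\ \subseteq\ I .
\end{equation}
The Jacobian matrix of $(f_j)_{j\in J}$ has rank $m$ at every point of $Z$. Hence $\pl\mapsto(\pl F_j)_{j\in J}$ gives an exact sequence of graded vector bundles on $U$,
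\begin{equation}\label{exact}
0\longrightarrow\cK\longrightarrow V\otimes\cO_U\longrightarrow\cN\longrightarrow 0 ,
\end{equation}
where $\cN$ is trivial of rank $m$, apart from shifts in the grading. The image of $\cK$ in $T_U$ has rank
$$
s\ =\ \rho-m .
$$

\medskip

{\bf Lemma 2.} {\it We have $(1-\ka)\rho\leq\sum_{j\in J}q_j$. In particular $m\geq 1$ and $(1-\ka)\rho<c$.}

\medskip

{\it Proof.} Choose $\pl_1,\dots,\pl_\rho\in V$ which are independent at a general point. For $\varphi\in B$, let $-\zeta(\varphi)$ be the degree of $\exp(\sum\theta_i\pl_i)\varphi$ as a polynomial in $\theta\in\C^\rho$.

Let $T\subset Y$ be a smooth locally closed subvariety of codimension $\rho$, transverse to a general orbit. The action map $T\times\C^\rho\to Y$ is dominant and generically finite, and $\zeta$ is the restriction of the order of vanishing along the hyperplane at infinity of $\C^\rho$. So $\zeta$ is a test valuation. Since $\sigma$ is invariant, it pulls back to $\sigma_T\wedge d\theta_1\wedge\cdots\wedge d\theta_\rho$ for some form $\sigma_T$ on $T$. This has a pole of order $\rho+1$ at infinity. The ramification formula shows that $A$ is preserved by generically finite maps, and hence $A(\zeta)=-\rho$.

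Next, $\zeta(\Gamma)=0$, while $\zeta(F_j)$ is $-1$ for $j\in J$ and $0$ otherwise. Finally, the degree in $\theta_1,\dots,\theta_i$ is at most the degree in $\theta_1,\dots,\theta_{i-1}$ plus $\deg_{\pl_i}$. Lemma 1 and induction give $\Sigma(\zeta)\geq-\rho$. Now (\ref{key}) yields $-\rho+\sum_{j\in J}q_j\geq-\ka\rho$. This proves the lemma.

\subsection{The threshold of the ideal $I$.}

Let $\lambda$ be the log canonical threshold of $I$ on $Y$. We shall use the fact that, on a klt variety, the threshold of an ideal is at most the codimension of its zero locus \cite[Theorem 18.22]{K+}.

\medskip

{\bf Theorem 4.} {\it We have $\lambda\leq s+1$.}

\medskip

The proof is a syzygy argument, of the kind used to bound the rank of a monad on projective space \cite{Fl}. It requires a depth estimate for sheaves which need not be $\Q$-Cartier.

\medskip

{\bf Lemma 3.} {\it Let $L$ be a reflexive sheaf of rank one on $Y$. Then $H^i_I(L)=0$ for all $i<\lambda$.}

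\medskip

{\it Proof.} Since $Y$ is klt, the algebra of reflexive powers of $L$ is finitely generated \cite{BCHM}. It defines a small projective morphism $\pi:Y^\sharp\to Y$, on which the strict transform $L^\sharp$ is $\Q$-Cartier and relatively ample. The morphism is crepant. Hence $Y^\sharp$ is klt, and $I\cO_{Y^\sharp}$ has threshold $\lambda$. Its zero locus $W$ therefore has codimension at least $\lambda$.

The sheaf $L^\sharp$ is Cohen-Macaulay \cite[Corollary 5.25]{KM}, so $H^i_W(Y^\sharp,L^\sharp)=0$ for $i<\lambda$. On the other hand $\pi_*L^\sharp=L$, and $R^j\pi_*L^\sharp=0$ for $j>0$ by Kawamata-Viehweg vanishing. Thus $H^i_I(L)=H^i_W(Y^\sharp,L^\sharp)$, and the lemma follows.

\medskip

{\it Proof of Theorem 4.} Assume that $\lambda>s+1$. Then $Y\setminus U$ has codimension at least two.

Suppose first that $s=0$. Then $\cK$ maps to zero in $T_U$, and (\ref{exact}) gives a map $\cN\to T_U$. By Lemma 2 there is an index $j\in J$. The image of the $j$-th basis vector of $\cN$ is a vector field $\xi$ on $U$, of degree $-d_j$ and weight $-t_j$, with $\xi F_i=\delta_{ij}$ for all $i$. By normality it extends to $Y$. Since $t_j=\tau\geq\tau_0$, this contradicts part c) of Theorem 3.

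\medskip

Now let $s\geq 1$. Let $\cF_0\subseteq T_Y$ be the saturated subsheaf of rank $s$ determined by the image of $\cK$, and let $L=(\Lambda^s\cF_0)^{**}$. The map $\cK\to\cF_0$ gives a nonzero section
$$
\eta\ \in\ H^0(U,\Lambda^s\cK^*\otimes L).
$$
It has degree zero when $V$ is placed in degree $-1$. The dual of (\ref{exact}) gives an exact sequence of vector bundles
$$
0\to S^s\cN^*\to S^{s-1}\cN^*\otimes V^*\to\cdots\to\cN^*\otimes\Lambda^{s-1}V^*\to\Lambda^sV^*\otimes\cO_U\to\Lambda^s\cK^*\to0 ,
$$
in which every term but the last is trivial. We tensor it with $L$. By Lemma 3,
$$
H^i(U,L)\ =\ H^{i+1}_I(L)\ =\ 0\qquad\hbox{for}\quad 1\leq i\leq s .
$$
It follows that $\eta$ lifts to $\Lambda^sV^*\otimes H^0(U,L)=\Lambda^sV^*\otimes H^0(Y,L)$. We may take the lift to have degree zero. One of its components is then a nonzero section $\Pi$ of $L$ of degree $-s$.

The sheaf $\cF_0$ annihilates $g$ and all the $F_j$. The map $F$ is smooth along the smooth locus of $Y_0$. Near this locus, $\Pi$ is therefore a section of $\Lambda^sT_{Y/\C^c}$ whose contraction with $dg$ vanishes. Take its leading term for the $(F)$-adic filtration, and let $\Pi_0$ be a nonzero coefficient of a monomial in the $F_j$. This is an $s$-vector field on the smooth locus of $Y_0$, of degree $-p$ with $p\geq s$, and its contraction with $dg$ vanishes.

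The kernel of $dg$ is a saturated subsheaf of $\cT$ contained in $\cT(-\log\Gamma_0)$. Thus $\Pi_0$ defines a nonzero map
$$
O(p)\longrightarrow\big(\Lambda^s\,\cT(-\log\Gamma_0)\big)^{**}
$$
on $X_0$. By (\ref{slopes}) we get $p\leq s\ka<s$. This contradiction proves Theorem 4.

\subsection{Proof of Theorem 2.}

Since $V$ has degree $-1$, there is a pairing $V\times B_1\to\C$. Let $V'\subseteq V$ be the subspace which annihilates $B_1$, and let $a=\dim V/V'$. Choose $\pl_1,\dots,\pl_a\in V$ and $y_1,\dots,y_a\in B_1$ with $\pl_iy_j=\delta_{ij}$. The $\pl_i$ commute and are locally nilpotent, so
$$
B\ =\ B'[y_1,\dots,y_a],\qquad B'=\bigcap_i\ker\pl_i\ \supseteq\ C .
$$
Thus $Y=Y'\times\C^a$, and $I$ is extended from the ideal $I'=C_1B'$, whose threshold is again $\lambda$. By (\ref{polar}) we may write
\begin{equation}\label{linear}
F_j\ =\ \sum_{i=1}^a y_i\,h_{ij}+F'_j,\qquad h_{ij}\in I',\quad F'_j\in B' ,
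\end{equation}
where $h_{ij}=0$ for $j\notin J$.

An equivariant log resolution provides a $\C^\times$-invariant divisorial valuation $\zeta'$, centered on $Y'$, with $\zeta'(I')=1$ and $A(\zeta')=\lambda$. Extend it to $B$ by giving each $y_i$ the value $-1$:
$$
\zeta\Big(\sum_\alpha\varphi_\alpha y^\alpha\Big)\ =\ \min_\alpha\big(\zeta'(\varphi_\alpha)-|\alpha|\big).
$$
This is a test valuation with $A(\zeta)=\lambda-a$. By (\ref{linear}) we have $\zeta(F_j)\geq 0$ for all $j$. Since $g\in C_M\subseteq(I')^M$, we have $\zeta(\Gamma)\geq 1$. Moreover $\zeta\geq\ord_I-\deg_y$, and the height of $I$ is at least $\lambda$. Lemma 1 therefore gives $\Sigma(\zeta)\geq\lambda-a$. Substituting in (\ref{key}) and applying Theorem 4, we obtain
\begin{equation}\label{eps}
\ep\ \leq\ (1-\ka)(\lambda-a)\ \leq\ (1-\ka)(s+1-a).
\end{equation}
Since $m\geq 1$, we have $s+1\leq\rho$. So (\ref{eps}) and Lemma 2 give $\ep<c$.

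\medskip

It remains to show that $s-a\leq\ell$. At a general point of $Y$, the span of $V'$ has dimension at least $\rho-a$. Only $m$ of the functions $F_j$ are moved by $V$. Hence this span meets $T_{Y/\C^c}$ in a subspace of dimension at least $\rho-a-m=s-a$, and this subspace annihilates $B_1$. It follows that the differentials of the elements of $B_1$ have rank at most $n+1-(s-a)$ on $T_{Y/\C^c}$ at a general point.

By semicontinuity the same bound holds at every smooth point of $Y_0$. Since all $d_j\geq 2$, we have $B_1=\bar R_1$. The rank at a general point of $Y_0$ is thus $n+1-\ell$. Hence $s-a\leq\ell$, and Theorem 2 is proved.

\section{The hyperplane map of the central fiber.}

\subsection{The fiber dimension.}

The next estimate compares the osculating filtration of the hyperplane map with the slope of $\cT$. Slope estimates for the image of a limiting hyperplane system were used for cubics and quartics by K.~Liu and H.~Xu \cite{LX}.

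\medskip

{\bf Theorem 5.} {\it The fiber dimension of the hyperplane map satisfies}
$$
c+\ell\ \leq\ (N+1)\,{1-\ka\over\ka}.
$$

{\it Proof.} A basis of $\bar R_1$ defines a map $\Phi:Y_0\to\C^{N+1}$, whose image lies in no hyperplane. If we apply $j$ local vector fields of degree zero to $\Phi$, we obtain a local section of $O(1)^{N+1}$. For $j\geq 1$, let $\cE_j\subseteq O(1)^{N+1}$ be the saturated subsheaf generically spanned by the derivatives of order at most $j$, and put $\cE_0=0$. Note that $\Phi$ itself lies in $\cE_1$, by Euler's formula.

The rank of $\cE_1$ is $n+1-\ell$. Since the components of $\Phi$ are linearly independent, $\cE_j=O(1)^{N+1}$ for large $j$. Taking symbols gives maps
$$
S^j\cT\longrightarrow\cE_j/\cE_{j-1},
$$
which are defined in codimension one and are generically surjective. By (\ref{slopes}), each nonzero quotient $\cE_j/\cE_{j-1}$ has slope at least $j\ka$. The quotients with $j\geq 2$ have total rank $c+\ell$. Adding degrees, we find
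$$
N+1\ \geq\ \ka(n+1-\ell)+2\ka(c+\ell)\ =\ \ka(N+1)+\ka(c+\ell).
$$
This proves Theorem 5.

\subsection{Proof of Theorem 1.}

We may assume that $r>3e$. Since $N+1=n+1+c$, Theorem 5 and (\ref{constants}) give
$$
\ka(\ell+1)\ \leq\ e+\ep-c+1+(2c-1)(1-\ka).
$$
Also $(1-\ka)/\ka=(e+\ep)/(r-\ep)$. The first inequality of Theorem 2 then becomes
\begin{equation}\label{final}
\ep\ \leq\ {e+\ep\over r-\ep}\,\Big(e+\ep-c+1+(2c-1)(1-\ka)\Big).
\end{equation}
By the second inequality of Theorem 2 we have $\ep<c\leq e<r/3$. Hence
$$
{e+\ep\over r-\ep}\ <\ {3e\over r},\qquad\quad 1-\ka\ =\ {e+\ep\over r+e}\ <\ {1\over2}.
$$
The last factor of (\ref{final}) is therefore less than $e+1+c\leq 3e$. We conclude that
$$
1-\delta\ =\ {\ep\over r}\ <\ {9e^2\over r^2},
$$
and Theorem 1 is proved.

\medskip

{\it Remark.} Substituting $\ep<9e^2/r$ back into (\ref{final}) gives, for $r>3e$,
$$
1-R(X)\ \leq\ {e\over r^2}\Big(1+\sum_{j=1}^c(d_j-2)\Big)+O\Big({e^3\over r^3}\Big),
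$$
with an absolute implied constant.

\medskip

{\it Remark.} The smoothness of $X$ was used only along the center $Z$, in \S 4.1. The proof therefore shows that if a klt Fano complete intersection has $\delta(X)<1-(3e/r)^2$, then the center of every divisor computing $\delta(X)$ meets the singular locus.

\medskip

{\it Remark.} The valuation of \S 4.3 uses only those fields of $V$ which move a linear form. This is the source of the term $\ell$ in Theorem 2. We do not know how to make use of the fields in $V'$, which may vanish along the zero locus of $I$. A proof of K-semistability by this method would have to do so.

\end{document}
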